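\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mon}{\varphi}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Factorizations of monodromies in every dimension]{Factorizations of monodromies of Stein fillable contact manifolds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two restrictions on the Lagrangian spheres which can occur when a symplectomorphism is factored into Dehn twists. With their help we show that every Stein fillable contact manifold of dimension at least three has an open book whose monodromy is not a product of positive twists. In dimension at least five, the monodromy can be chosen so that no nonzero power of it is a product of twists of either sign.
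\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Liouville domain of dimension $2n$. A parametrized Lagrangian sphere $S\subset V$ determines a positive Dehn twist $\tau_S$. A compactly supported symplectomorphism of $V$ is called \emph{positive} if it is isotopic, through such maps, to a product of positive twists. For $n=1$ this is the usual notion for mapping classes of surfaces. Wand \cite{wa}, and independently Baker, Etnyre and Van Horn-Morris \cite{bev}, found Stein fillable contact $3$-manifolds with supporting open books whose monodromies are not positive. Our aim is to extend this theorem to all Stein fillable contact manifolds of all dimensions, and in higher dimensions to all powers of the monodromy.

On a surface, one restricts the curves in a positive factorization by following the images of arcs. We use two substitutes for this. In the first, a Lagrangian disc plays the part of the arc:

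\begin{thm}\label{thm_disc}
Let $V$ be a Liouville domain of dimension $2n\geq4$, and $D\subset V$ a Lagrangian disc with Legendrian boundary. If $\mon(D)=D$, then every sphere $S$ occurring in a positive factorization of $\mon$ has intersection number $S\cdot D=0$.
\end{thm}

The second takes the place of a separating arc. It follows quickly from known properties of wrapped Fukaya categories.

\begin{thm}\label{thm_sum}
Let $V_1$ and $V_2$ be Weinstein domains of dimension $2n\geq4$. The homology class of a Lagrangian sphere in the boundary connected sum $V_1\natural V_2$ lies in $H_n(V_1)$ or in $H_n(V_2)$.
\end{thm}

Combining these with an explicit construction, we obtain our main result.

\begin{thm}\label{thm_main}
Let $(M,\xi)$ be a closed, connected, Stein fillable contact manifold of dimension $2n+1\geq3$.
\begin{enumerate}
\item $(M,\xi)$ is supported by an open book with Weinstein page whose monodromy is not positive.
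\item If $n\geq2$, this open book can be chosen so that no nonzero power of the monodromy is isotopic to a product of Dehn twists and their inverses.
\item If $n\geq2$, the contact connected sum of $(M,\xi)$ with a Stein fillable $S^n\times S^{n+1}$ is supported by an open book with Weinstein page whose monodromy is a product of positive twists and a single negative twist, and no nonzero power of this monodromy is positive.
\end{enumerate}
\end{thm}

For the standard sphere $S^{2n+1}$, $n\geq2$, the page in (2) can be taken homotopy equivalent to $S^n\vee S^n$. When $n$ is even this page contains no Lagrangian sphere at all (Theorem~\ref{thm_sphere}).

A contact manifold is Stein fillable exactly when \emph{some} supporting open book has Weinstein page and positive monodromy. In dimension three this is due to Giroux \cite{gi}, Loi and Piergallini \cite{lp}, and Akbulut and Ozbagci \cite{ao}, and in general it follows from the work of Giroux and Pardon \cite{gp}. Wendl \cite{we} proved that in dimension three any planar open book will do. The examples of \cite{wa,bev}, which have genus two, show that an arbitrary open book will not, and examples of genus one are due to Brejevs and Wand \cite{bw}; see also \cite{bw2}. In higher dimensions there are many symplectomorphisms besides Dehn twists, for instance the fibered twists studied in \cite{cdk}. We know of no earlier result which produces a non-positive monodromy for a prescribed Stein fillable contact manifold of dimension at least five, even for the standard sphere.

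Section~\ref{sec_p} collects the results we quote, and treats the case $n=1$. Theorems~\ref{thm_disc} and \ref{thm_sum} are proved in Section~\ref{sec_r}. In Section~\ref{sec_l} we build an open book by stabilizing a positive one and destabilizing it in a different way, and we compute its homological monodromy. Section~\ref{sec_e} contains the proof of Theorem~\ref{thm_main}.

The construction is modelled on the immersed lantern of \cite{wa}. From there we take both the starting point, two spheres meeting twice with opposite signs, and the idea of stabilizing, moving a handle and destabilizing. The use of homology to obstruct factorizations goes back to Melvin and Morton \cite{mm}. An algebraic analogue of our destabilization is Bondal's quiver, as studied by Kuznetsov \cite{ku}.

The new content of Theorem~\ref{thm_main} is the case $n\geq2$. For $n=1$, part (1) is an easy consequence of \cite{bev}, and we prove nothing about powers. We have also not been able to remove the summand $S^n\times S^{n+1}$ from part (3). It corresponds to the summand $S^1\times S^2$ in the examples of \cite{wa}.

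\section{Preliminaries}\label{sec_p}

Symplectomorphisms of a Liouville domain are exact and supported in the interior, and are extended by the identity when handles are attached. Lagrangian discs are conical near their Legendrian boundaries. Handles are Weinstein handles. We freely make a handle thinner, which changes the domain only by a deformation. Dehn twists may be taken with respect to any parametrization of the sphere.

We write $\OB(V,\mon)$ for the contact manifold supported by the open book with page $V$ and monodromy $\mon$. It is unchanged by isotopy of $\mon$, and by deformation of $V$ if $\mon$ is transported by the resulting exact symplectomorphism of completions. We use the following facts; for the first three see \cite{gi,vk}.

\begin{itemize}
\item[(O1)] $\OB(V,\mathrm{id})=\partial(V\times D^2)$, and $\OB(V_1\natural V_2,\mon_1\natural\mon_2)$ is the contact connected sum of the $\OB(V_i,\mon_i)$.
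\item[(O2)] (Stabilization.) Let $L\subset V$ be a Lagrangian disc, $h$ a handle attached along $\partial L$, and $S$ the union of $L$ and the core of $h$. Then $\OB(V\cup h,\tau_S\mon)\cong\OB(V,\mon)$.
\item[(O3)] Attaching a handle of index $k\leq n$ to the page, without changing the monodromy, performs a subcritical contact surgery of index $k$ along the attaching sphere, regarded as lying in the binding.
\item[(O4)] Every Stein fillable contact manifold is $\OB(V,\theta)$ for some Weinstein domain $V$ and positive $\theta$ \cite{gp}.
\item[(O5)] A subcritical Weinstein domain of dimension at least six which is diffeomorphic to a ball is deformation equivalent to the standard ball \cite{ce}.
\end{itemize}

\begin{remark}\label{rem_destab}
We will also use (O2) backwards. Suppose that $h$ is an $n$-handle attached to $V$, with cocore $D$, that a symplectomorphism $\mon$ of $V\cup h$ is the identity near $D$, and that a Lagrangian sphere $S$ meets $D$ transversely in one point. After a Hamiltonian isotopy, $S$ agrees with the core of $h$ near that point. If we then make $h$ thin, $\mon$ is supported in $V$, and $S$ is the union of the core and a Lagrangian disc in $V$. Hence $\OB(V\cup h,\tau_S\mon)\cong\OB(V,\mon)$.
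\end{remark}

Homology has integer coefficients. We write $\pr{\cdot}{\cdot}$ for the intersection pairing, multiplied by the sign (depending only on $n$) for which the Picard--Lefschetz formula reads
\begin{equation}\label{eq_pl}
\tau_S(y)-y=\pr{y}{S}\,S .
\end{equation}
Here $y$ is an absolute or relative $n$-cycle, and the equality holds in $H_n(V)$. On $H_n(V)$ the pairing is $(-1)^n$-symmetric. A Lagrangian sphere has $\pr SS=-2$ for $n$ even and $\pr SS=0$ for $n$ odd.

Floer cohomology is taken with coefficients in $\mathbb F_2$, and is graded modulo two by orientations. If $S$ is closed, then $HF(S,L)$ agrees with the wrapped group and has Euler characteristic $\pm S\cdot L$. For $n\geq2$ every Lagrangian sphere is exact, and we have:

\begin{itemize}
\item[(F1)] $HF(S,S)\cong\mathbb F_2[x]/(x^2)$ as a ring. In particular $S$ is a nonzero indecomposable object of the derived Fukaya category, compact or wrapped.
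\item[(F2)] For a closed exact Lagrangian $P$ there is an exact triangle $HF(S,P)\otimes S\to P\to\tau_S(P)$ in the derived Fukaya category \cite{se1,se2,mw}.
\item[(F3)] The wrapped Fukaya category of a Weinstein domain is generated by the cocores of its $n$-handles \cite{cdgg,gps}. Attaching a handle of index less than $n$ does not change the wrapped Floer cohomology between these cocores \cite{gps,ir}.
\end{itemize}

\begin{example}\label{ex_surface}
The model for our arguments is the following proof of Theorem~\ref{thm_main} for $n=1$. By \cite{bev}, the $(2,1)$-cable of the right-handed trefoil is the binding of an open book $(F,\mon)$ which supports the standard $S^3$ and is not positive. Let $(\Sigma,\theta)$ support $(M,\xi)$. Then so does $(\Sigma\natural F,\theta\natural\mon)$, and this monodromy fixes the arc $\gamma$ separating the summands.

A positive twist moves an arc weakly to the right, and strictly so unless its curve can be isotoped off the arc \cite{hkm}. So in a positive factorization of $\theta\natural\mon$ every twist would fix $\gamma$, and every curve would lie in $\Sigma$ or in $F$. The curves in $F$ would then give a positive factorization of $\mon$, which is impossible.
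\end{example}

From now on $n\geq2$.

\section{Restrictions on the spheres in a factorization}\label{sec_r}

\subsection{Fixed discs}

\begin{proof}[Proof of Theorem~\ref{thm_disc}]
Let $\mon$ be isotopic to $\tau_{S_k}\cdots\tau_{S_1}$. Attach a handle along $\partial D$, closing $D$ to a Lagrangian sphere $P$. Attach a second handle along the belt sphere of the first, closing the cocore of the first to a Lagrangian sphere $Q$. Then $Q$ meets $P$ transversely in one point and is disjoint from all the $S_i$.

Put $P_0=P$ and $P_i=\tau_{S_i}(P_{i-1})$. By (F2) there are exact triangles
\[
HF(S_i,P_{i-1})\otimes S_i\longrightarrow P_{i-1}\stackrel{\eta_i}{\longrightarrow}P_i .
\]
As $HF(Q,S_i)=0$, each $\eta_i$ induces an isomorphism on $HF(Q,\cdot\,)$. The sphere $P_k$ is Lagrangian isotopic to $\mon(P)=P$, and hence Hamiltonian isotopic to it, since $P$ is simply connected. We may therefore regard $\eta=\eta_k\cdots\eta_1$ as an element of $HF(P,P)$. It acts invertibly on the one-dimensional space $HF(Q,P)$, so it is not nilpotent. By (F1) it is invertible.

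In particular $\eta_1$ has a left inverse, so the first triangle splits. Thus $P_1$ is the direct sum of $P$ and a shift of $HF(S_1,P)\otimes S_1$. But $P_1$ is indecomposable by (F1). Hence $HF(S_1,P)=0$, and $\eta_1$ is an isomorphism. Now $\eta_k\cdots\eta_2$ is an isomorphism, and the same reasoning applies to $\eta_2$. Inductively, $P_i\cong P$ and $HF(S_i,P)=0$ for every $i$. Taking Euler characteristics gives $S_i\cdot D=S_i\cdot P=0$.
\end{proof}

\subsection{Boundary connected sums}

\begin{proof}[Proof of Theorem~\ref{thm_sum}]
The domain $V_1\natural V_2$ is obtained from $V_1\sqcup V_2$ by attaching a handle of index $1<n$. By (F3) its wrapped Fukaya category is generated by the cocores of $V_1$ together with those of $V_2$, and there are no nonzero morphisms between the two families in either direction. A Lagrangian sphere $S$ is therefore isomorphic to $X_1\oplus X_2$, where $X_i$ is generated by the cocores of $V_i$.

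By (F1) one summand vanishes, say $X_2$. For every cocore $C$ of $V_2$ we then have $HF(S,C)=0$, and so $S\cdot C=0$. Since $V_2$ has no handles of index greater than $n$, a class in $H_n(V_2)$ is determined by its intersection numbers with the cocores. So the component of $[S]$ in $H_n(V_2)$ is zero.
\end{proof}

\section{Lanterns in higher dimensions}\label{sec_l}

\subsection{Two spheres meeting twice}

Let $R_0$ be the flat bundle over an annulus whose fibre is the disc cotangent bundle $D^*S^{n-1}$, and whose holonomy is induced either by the identity or by a reflection of $S^{n-1}$. We choose between these in a moment. After rounding corners, $R_0$ is a Weinstein domain. Attach an $n$-handle $h_0$ along the zero section of a fibre over the outer boundary of the annulus, and an $n$-handle $h_1$ along the zero section of a fibre over the inner boundary. Put
\[
R=R_0\cup h_0,\qquad K=R\cup h_1 ,
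\]
and let $D$ and $D_1$ be the cocores of $h_0$ and $h_1$.

The domain $K$ is a Lefschetz fibration over the annulus with two critical values $q_0$ and $q_1$, which we draw on the core circle. The disc $D$ is the thimble over a radial arc $\gamma$ from the outer boundary to $q_0$, and $D_1$ is the thimble over a radial arc $\gamma_1$ from the inner boundary to $q_1$.

All vanishing cycles are the zero section, so the two halves of the core circle are matching paths. Their matching spheres $a$ and $a'$ meet transversely at the two critical points, and each of them meets each of $D$ and $D_1$ transversely once. Up to deformation, $K$ is the plumbing of $D^*a$ and $D^*a'$ at two points. Changing the holonomy by a reflection changes the relative sign of these points, and we choose the holonomy so that
\[
\pr a{a'}=0 .
\]
For $n=1$ such a plumbing is the four-holed sphere of the lantern relation.

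The twist about a matching sphere carries the thimble over an arc to the thimble over the image of that arc under the half twist along the matching path, up to compactly supported Hamiltonian isotopy \cite{ks,se2}. We need only the case of an arc which ends at an endpoint $q$ of the matching path and is otherwise disjoint from it. The image then follows the arc until just before $q$, passes $q$ on a definite side, and continues beside the matching path to its other endpoint. The side is the same in all such configurations, and we call it the \emph{right}.

We name the spheres so that $a$ lies over the half of the core circle reached by turning right from $\gamma$ at $q_0$.

\begin{lem}\label{lem_K}
There is a symplectomorphism $g$ of $K$, isotopic to $\tau_{a'}\tau_a$, with $g(D)\cap D_1=\emptyset$. Moreover, $\OB(K,g)$ is the boundary of the subcritical Weinstein domain $S^1\times B^{2n+1}$.
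\end{lem}

\begin{proof}
The first half twist takes $\gamma$ to an arc which passes $q_0$ on the outside of the core circle and runs along the outside to $q_1$, with the outer boundary on its right. The second half twist continues this arc past $q_1$, again on the outside, and back to $q_0$. The result is disjoint from $\gamma_1$, which gives the first claim.

As a plumbing, $K$ has a $0$-handle at each point of $a\cap a'$, together with a $1$-handle and an $n$-handle for each sphere. The $0$- and $1$-handles form $S^1\times B^{2n-1}$. Each sphere is the union of the core of its $n$-handle and a Lagrangian disc in this subdomain. So $(K,g)$ is obtained from $(S^1\times B^{2n-1},\mathrm{id})$ by two stabilizations, and the second claim follows from (O1) and (O2).
\end{proof}

\subsection{Stabilizing and destabilizing}

Take $h_1$ thin enough that $g(D)\subset R$, and choose a neighbourhood $N\subset R$ of $D$ with $g(N)\subset R$. Let $L\subset N$ be the thimble over an arc from the outer boundary to $q_0$ which runs just to the right of $\gamma$. Attach a handle $h_2$ along $\partial L$. Since $g$ is the identity near the boundary, we obtain two Lagrangian spheres in $R\cup h_2$,
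\[
b=L\cup\mathrm{core}(h_2),\qquad b'=g(L)\cup\mathrm{core}(h_2).
\]
The sphere $b$ meets $D$ transversely in one point, the critical point over $q_0$.

\begin{lem}\label{lem_T}
There are symplectomorphisms $T$ and $T'$ of $R\cup h_2$, isotopic there to $\tau_b$ and $\tau_{b'}$, such that $T'g=T$ on a neighbourhood of $D$. The disc $T(D)$ is disjoint from $a$.
\end{lem}

\begin{proof}
The handle $h_2$ adds a critical value $q_2$ next to the outer end of $\gamma$, and $b$ is the matching sphere over a path from $q_0$ to $q_2$. This path lies just to the right of $\gamma$, so the half twist takes $\gamma$ to an arc isotopic to the short arc from the outer end of $\gamma$ to $q_2$. The thimble over the short arc lies in the union of $h_2$ and a thin collar of $\partial K$, so it misses $a$ and the support of $g$.

The twist is supported near $b$, and the isotopy of thimbles takes place over the thin region between $\gamma$ and the matching path. Taking $L$ close to $D$, we find $T$, isotopic to $\tau_b$ within $N\cup h_2$, such that $T(D)$ is the thimble over the short arc.

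On $K\cup h_2$, put $T'=gTg^{-1}$. This map is supported in $g(N)\cup h_2\subset R\cup h_2$, and is isotopic there to the twist about $g(b)=b'$. Finally $T'g=gT$, and this equals $T$ near $D$ because $T(D)$ misses the support of $g$.
\end{proof}

The map $g$ is defined without reference to $h_2$, and $T,T'$ are supported away from $h_1$. We exploit this by linking the two handles.

Let $\Lambda\subset\partial R$ be the attaching sphere of $h_1$. Take three small Legendrian meridians of $\partial L$, that is, standard Legendrian unknots which link $\partial L$ once in disjoint Darboux balls, and orient them alike. Let $\Lambda'$ be the oriented Legendrian connected sum of $\Lambda$ with these meridians, formed along arcs disjoint from $\partial D\cup\partial L$ (see \cite{dr}). Summing with a standard unknot does not change a Legendrian isotopy class. So $\Lambda'$ is Legendrian isotopic to $\Lambda$ in $\partial R\setminus\partial D$, by an isotopy which crosses $\partial L$ algebraically $\pm3$ times. The sign is at our disposal, since we may reverse the meridians.

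Let $h_1'$ be a handle attached along $\Lambda'$, and put
\[
K'=R\cup h_1',\qquad W^+=R\cup h_1'\cup h_2 .
\]
Both $\Lambda'$ and $\partial L$ are disjoint from the belt sphere $\partial D$ of $h_0$. After making $h_0$ thin, we may therefore write
\[
W^+=W\cup h_0,\qquad W=R_0\cup h_1'\cup h_2 ,
\]
where $W$ is again a Weinstein domain.

Extend the isotopy from $\Lambda$ to $\Lambda'$ to a contact isotopy of $\partial R$ supported away from $\partial D$. Its trace, inserted in a collar attached outside $R$, gives an exact symplectomorphism $\Phi$ from the completion of $K$ to that of $K'$. This map is the identity on $R$ and near the completion of $D$. Put $g'=\Phi g\Phi^{-1}$. Since $g(D)\subset R$, we have $g'=g$ near $D$, and so
\begin{equation}\label{eq_near}
T'g'=T\quad\text{near }D .
\end{equation}

The Liouville flows of the completions of $K'$ and $R\cup h_2$ agree on the completion of $R$, and preserve the completed cocore $D$. We conjugate $g'$, $T$ and $T'$ by these flows for the same large negative time. This preserves \eqref{eq_near}, and ensures that $g'$ is supported in $K'$ and $T,T'$ in $R\cup h_2$. All three are then symplectomorphisms of $W^+$. We keep the names $a,a',b,b'$ for the corresponding spheres in $W^+$.

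\begin{lem}\label{lem_W}
The symplectomorphism $\mon=T^{-1}T'g'$ is isotopic in $W^+$ to
\[
\tau_b^{-1}\tau_{b'}\tau_{a'}\tau_a ,
\]
and is the identity near $D$. It thus restricts to $W$, and $\OB(W,\mon)\cong\partial(S^1\times B^{2n+1})$.
\end{lem}

\begin{proof}
The first sentence follows from the definitions and \eqref{eq_near}. For the second,
\[
\OB(W,\mon)\cong\OB(W^+,\tau_b\mon)\cong\OB(K'\cup h_2,\tau_{b'}g')\cong\OB(K',g')\cong\OB(K,g).
\]
The first step is Remark~\ref{rem_destab}, applied to $h_0$ and $b$. The third is (O2), since $b'$ is the union of the core of $h_2$ and a Lagrangian disc in $R\subset K'$. Now apply Lemma~\ref{lem_K}.
\end{proof}

\subsection{The action on homology}

\begin{lem}\label{lem_hom}
The group $H_n(W)$ has a basis $u,v$ with the following properties. If $n$ is even, then
\[
\pr uu=4,\quad\pr uv=0,\quad\pr vv=-8,\qquad
\mon_*=\begin{pmatrix}17&24\\12&17\end{pmatrix}.
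\]
If $n$ is odd, then
\[
\pr uv=-6,\qquad \mon_*=-\begin{pmatrix}17&12\\24&17\end{pmatrix}.
\]
\end{lem}

\begin{proof}
We first work in $K\cup h_2$, before the handles are linked. Orient $D$, and give $L$, $b$ and $b'$ the induced orientations. Orient $a$ and $a'$ so that $\pr Da=\pr D{a'}=1$; the same then holds with $L$ in place of $D$. By \eqref{eq_pl} and $\pr a{a'}=0$,
\begin{equation}\label{eq_b}
b'-b=g(L)-L=a+a' .
\end{equation}
This cycle lies in $R$, so it has zero intersection with $D_1$. We may therefore orient $D_1$ so that $\pr{D_1}a=1$ and $\pr{D_1}{a'}=-1$. Since $T(D)$ misses $a$, we have $0=\pr Da+\pr Db\pr ba$, which gives $\pr Db=-1$.

Now pass to $W^+$, where $a,a',b$ form a basis of $H_n$. As $\Phi$ is the identity on $R$ and along $D$, equation \eqref{eq_b} and the pairings with $D$ are unchanged. On the other hand, each time the attaching sphere of $h_1$ crosses $\partial L$, the class of $L$ in $H_n(K,\partial K)$ changes by $\pm[D_1]$. We choose the sign so that the total change is $3[D_1]$. In $W^+$ we then have
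\[
\pr a{a'}=0,\qquad\pr ba=4,\qquad\pr b{a'}=-2 .
\]

By the exact sequence of the pair $(W^+,W)$, the group $H_n(W)$ is the kernel of $\pr D{\cdot\,}$ on $H_n(W^+)$. It has the basis
\[
u=a+b,\qquad v=a'+b ,
\]
and the stated pairings follow.

It remains to apply \eqref{eq_pl}. The pairings of $a,a',b$ with $b'=a+a'+b$ are $2,-4,0$ for $n$ even, and $-4,2,2$ for $n$ odd. This gives:
\[
\begin{array}{c|c|c|c|c}
n&y&g'(y)&\pr{g'(y)}{b'}&\tau_{b'}g'(y)\\ \hline
\text{even}&u&3a-2a'+b&14&17a+12a'+15b\\
\text{even}&v&4a-3a'+b&20&24a+17a'+21b\\
\text{odd}&u&5a-2a'+b&-22&-17a-24a'-21b\\
\text{odd}&v&4a-a'+b&-16&-12a-17a'-15b
\end{array}
\]
The last factor $\tau_b^{-1}$ changes only the coefficient of $b$, and the result lies in $H_n(W)$. So the coefficients of $u$ and $v$ in $\mon_*(y)$ are those of $a$ and $a'$ in the last column.
\end{proof}

\section{Non-positive open books in every dimension}\label{sec_e}

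\subsection{The standard sphere}

The attaching spheres of $h_0$ and $h_2$ bound discs in $W$ and $K'$ respectively. Hence
\[
W\vee S^n\simeq W^+\simeq K'\vee S^n\simeq S^1\vee S^n\vee S^n\vee S^n ,
\]
and in particular $\pi_1(W)\cong\Z$. Attach a $2$-handle to $W$ along an isotropic circle which generates this group and avoids the attaching region of $h_0$. From now on, $W$ and $W^+$ denote the domains with this handle added. The circle has infinite order in $H_1$, so Lemma~\ref{lem_hom} remains valid, also for $n=2$. The new $W$ is simply connected, with reduced homology $\Z^2$ in degree $n$, and so is homotopy equivalent to $S^n\vee S^n$.

Let $G$ be the group of automorphisms of $H_n(W)$ generated by the maps
\[
y\mapsto y+\pr yw\,w,\qquad w\in H_n(W),\quad\pr ww=-1-(-1)^n .
\]
It contains the action of every Dehn twist of $W$.

\begin{thm}\label{thm_sphere}
The open book $(W,\mon)$ supports the standard contact structure on $S^{2n+1}$, and $\mon_*^j\notin G$ for every $j\neq0$. If $n$ is even, then $W$ contains no Lagrangian sphere.
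\end{thm}

\begin{proof}
By Lemma~\ref{lem_W} and (O3), $\OB(W,\mon)$ bounds the Weinstein domain obtained from $S^1\times B^{2n+1}$ by attaching a $2$-handle along a generator of the fundamental group. In $S^1\times S^{2n}$ such a circle is smoothly isotopic to $S^1\times\{\mathrm{pt}\}$. So this subcritical domain is diffeomorphic to a ball, and the first claim follows from (O5).

Suppose $n$ is even. By Lemma~\ref{lem_hom}, $\pr ww$ is divisible by $4$ for every $w\in H_n(W)$. Thus $W$ contains no Lagrangian sphere, and $G$ is trivial. The matrix $\mon_*$ has trace $34$, so it has infinite order.

Suppose $n$ is odd, and put
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The pairing on $H_n(W)$ is $-6$ times the determinant, so each generator of $G$ is conjugate in $SL_2(\Z)$ to a power of $A^6$. Recall that
\[
PSL_2(\Z)=\langle A,B\mid ABA=BAB,\ (AB)^3=1\rangle .
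\]
Let $\rho(A)$ and $\rho(B)$ be the rotations of $\mathbb C$ through the angle $\pi/3$ about $0$ and $1$ respectively. Both $\rho(A)\rho(B)\rho(A)$ and $\rho(B)\rho(A)\rho(B)$ equal $z\mapsto1-z$, and $\rho(A)\rho(B)$ is a rotation through $2\pi/3$. So $\rho$ defines a homomorphism on $PSL_2(\Z)$, and hence on $SL_2(\Z)$. It is trivial on $G$, since $\rho(A)^6=1$.

Now
\[
B^{-1}A^2B^{-1}=\begin{pmatrix}3&2\\4&3\end{pmatrix},\qquad
\mon_*=-\begin{pmatrix}3&2\\4&3\end{pmatrix}^2 .
\]
Thus $\rho(\mon_*)$ is conjugate to the square of $\rho(A)^2\rho(B)^{-2}$. The latter is a composition of rotations through $2\pi/3$ and $-2\pi/3$ about distinct points, and so is a nontrivial translation. Therefore $\rho(\mon_*^j)\neq1$ for $j\neq0$, and $\mon_*^j\notin G$.
\end{proof}

\subsection{Arbitrary Stein fillable manifolds}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The case $n=1$ is Example~\ref{ex_surface}, so let $n\geq2$. By (O4), $(M,\xi)\cong\OB(V,\theta)$ with $V$ Weinstein and $\theta$ positive.

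For (1) and (2), consider the open book $(V\natural W,\theta\natural\mon)$. By (O1) and Theorem~\ref{thm_sphere} it supports $(M,\xi)$. Suppose that $(\theta\natural\mon)^j$ is isotopic to a product of twists $\tau_{S_i}^{\pm1}$. The decomposition
\[
H_n(V\natural W)=H_n(V)\oplus H_n(W)
\]
is orthogonal, and by Theorem~\ref{thm_sum} each class $[S_i]$ lies in one of the summands. By \eqref{eq_pl}, each twist therefore preserves $H_n(W)$, and acts on it either trivially or by a generator of $G$. So $\mon_*^j\in G$, and Theorem~\ref{thm_sphere} gives $j=0$.

For (3), consider instead $(V\natural W^+,\theta\natural\mon)$. By Lemma~\ref{lem_W} its monodromy is isotopic to $\tau_b^{-1}\tau_{b'}\tau_{a'}\tau_a\theta$, a product of positive twists and a single negative one.

By Theorem~\ref{thm_sphere} and (O3), $\OB(W^+,\mon)$ bounds a Weinstein domain $X$ consisting of $B^{2n+2}$ and one $n$-handle, so it is Stein fillable. The domain $X$ is a disc bundle of rank $n+2$ over $S^n$. The sphere $b$, placed on a page, passes once over the handle, so it generates $\pi_n(X)$. Its normal bundle in $X$ is $T^*S^n\oplus\mathbb R^2$, which is trivial. Hence the disc bundle is trivial, and $\partial X\cong S^n\times S^{n+1}$. By (O1), our open book supports the connected sum of $(M,\xi)$ with $\partial X$.

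Finally, suppose that $(\theta\natural\mon)^j$ has a positive factorization, with spheres $S_i$. This map fixes $D$, so $S_i\cdot D=0$ for all $i$ by Theorem~\ref{thm_disc}. By Theorem~\ref{thm_sum}, each $[S_i]$ lies in $H_n(V)$ or in $H_n(W^+)$. In the second case it lies in the kernel of $\pr D{\cdot\,}$, which is $H_n(W)$. As before, it follows that $\mon_*^j\in G$, and so $j=0$.
\end{proof}

\end{document}
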